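\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Radial sign-changing solutions of the Brezis-Nirenberg problem]{Uniqueness and sharp thresholds for radial sign-changing solutions of the Brezis-Nirenberg problem in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the radial solutions of the Brezis-Nirenberg problem in the unit ball of $\R^N$ for $N=3,4$. For any number of nodal regions we find the exact interval of existence, and we prove uniqueness and radial nondegeneracy in the whole interval. For $N=6$ we compute the blow-up rate with no nondegeneracy assumption and show that each nodal branch approaches its concentration value from below, so that uniqueness fails.
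\end{abstract}

\maketitle

\section{Introduction}
This paper is about the radial solutions of
\begin{equation}\label{PBN}
\begin{cases}
-\Delta u=\lambda u+|u|^{2^*-2}u & \hbox{in } B_1,\\
u=0 & \hbox{on } \partial B_1,
\end{cases}
\end{equation}
where $B_1$ is the unit ball of $\R^N$, $N\geq3$, $2^*=\frac{2N}{N-2}$ and $\lambda>0$. We write $\mu_1<\mu_2<\cdots$ for the radial Dirichlet eigenvalues of $-\Delta$ in $B_1$, and $\mu_0:=0$. Our purpose is to pass from the asymptotic description of the sign-changing solutions in low dimensions to a global one. We first review what is known.

Brezis and Nirenberg \cite{BN} proved that a positive solution exists exactly for $\lambda\in(\pi^2/4,\pi^2)$ if $N=3$, and for $\lambda\in(0,\mu_1)$ if $N\geq4$. It is unique, see \cite{KL,Sr,AY}.

The radial solutions with $m$ nodal regions form a branch which starts from $\mu_m$ and blows up at a \emph{concentration value} $\bar\lambda_m$. Atkinson, Brezis and Peletier \cite{ABP,AP2} found that, for $m\geq2$,
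\[
\bar\lambda_m=(m-\tfrac12)^2\pi^2\ \ (N=3),\qquad \bar\lambda_m=\mu_{m-1}\ \ (N=4,5),\qquad \bar\lambda_m\in(0,\mu_{m-1})\ \ (N=6).
\]
Iacopetti and Pacella \cite{IP} described the limit profiles of the positive and negative parts for $m=2$. Amadori, Gladiali, Grossi, Pistoia and Vaira \cite{AGGPV} treated every $m$ and studied the blow-up rates. For $N=6$ and $m>2$ their rates require a nondegeneracy assumption, and the sign of $\lambda-\bar\lambda_m$ is left undetermined. Solutions with similar profiles in other domains were constructed in \cite{IV,PV,LVWW}.

These results concern only the end of the branch. They do not say how many solutions there are, nor whether $\bar\lambda_m$ is the threshold for existence, a question discussed in \cite{AGGPV}. For $N=5$ it is not, since the branch approaches $\bar\lambda_m$ from below \cite{GG,AGGPV}. The only affirmative answer we know of is due to Arioli, Gazzola, Grunau and Sassone \cite{AGGS}, who showed by a computer-assisted argument that the branch with $N=4$, $m=2$ stays above $\mu_1$.

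We prove the following, for every $m$ (see Theorems \ref{teo34} and \ref{teo6}):
\begin{itemize}
\item[\textbf{(i)}] if $N=3$, a radial solution with $m$ nodal regions exists if and only if $(m-\frac12)^2\pi^2<\lambda<m^2\pi^2$. It is unique up to sign and radially nondegenerate;
\item[\textbf{(ii)}] if $N=4$, the same holds with the interval $\mu_{m-1}<\lambda<\mu_m$;
\item[\textbf{(iii)}] if $N=6$ and $m\geq2$, the nondegeneracy assumed in \cite{AGGPV} always holds, and the branch approaches $\bar\lambda_m$ from below, at a rate that we compute. Hence there are at least two solutions, positive at the origin, for $\lambda$ slightly smaller than $\bar\lambda_m$.
\end{itemize}
Thus for $N=3,4$ problem \eqref{PBN} never has more than one pair $\pm u$ of nontrivial radial solutions, and for $N=4$ it has none precisely when $\lambda$ is a radial eigenvalue. The solutions found for these values in \cite{HLWW} are therefore nonradial. Among the low dimensions, uniqueness holds, and $\bar\lambda_m$ is the threshold, exactly for $N=3,4$. The side of approach in (iii) is opposite to the one stated for $m=2$ in the arXiv version of \cite[Theorem 1.3]{AGGPV}; see Remark \ref{remsign}. We do not determine the exact number of solutions for $N=5,6$, and we do not treat $N\geq7$.

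We use the shooting method and compare the derivative with respect to the initial height with the generators of dilations and of multiplications. This is classical for positive solutions \cite{KL,Sr}, and Tang \cite{Tang} carried such comparisons across the nodes for the subcritical equation $\Delta u-u+|u|^{p-1}u=0$. The main step here is a single inequality at the first node which controls all the later zeros (Proposition \ref{crit}). No computer assistance is needed.

Section 2 contains the preliminaries. In Section 3 we study the linearized equation in the first nodal region, and in Section 4 beyond it. Section 5 deals with $N=3,4$ and Section 6 with $N=6$.

\section{Some preliminary results}
Set
\[
a:=\frac{N-2}{2},\qquad p:=2^*-1=1+\frac2a,\qquad f(u):=u+|u|^{p-1}u.
\]
For $\gamma>0$ let $u=u(r;\gamma)$ solve
\begin{equation}\label{ODE}
u_{rr}+\frac{N-1}{r}u_r+f(u)=0,\qquad u(0)=\gamma,\quad u_r(0)=0.
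\end{equation}
The energy $\frac12u_r^2+\int_0^uf$ is nonincreasing, so $u$ is global and $|u|\leq\gamma$. By Sturm's theorem $u$ has infinitely many zeros $R_1(\gamma)<R_2(\gamma)<\cdots$. They are simple, hence of class $C^1$ in $\gamma$. The radial solutions of \eqref{PBN} with $m$ nodal regions which are positive at the origin are exactly the functions
\[
u_\lambda(x)=\lambda^{a/2}u(\sqrt\lambda\,|x|;\gamma),\qquad \lambda=\lambda_m(\gamma):=R_m(\gamma)^2 .
\]
Sturm's theorem also gives
\begin{equation}\label{sturm}
\frac{\mu_m}{1+\gamma^{p-1}}\leq\lambda_m(\gamma)<\mu_m .
\end{equation}
We shall use the following known facts.

\begin{prop}\label{known}
\begin{itemize}
\item[(a)] The range of $\lambda_1$ is $(\pi^2/4,\pi^2)$ if $N=3$, and $(0,\mu_1)$ if $N\geq4$.
\item[(b)] Let $m\geq2$. As $\gamma\to+\infty$, $\lambda_m(\gamma)\to(m-\frac12)^2\pi^2$ if $N=3$, and $\lambda_m(\gamma)\to\mu_{m-1}$ if $N=4,5$.
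\item[(c)] If $N=5$ and $m\geq2$, then $\lambda_m(\gamma)<\mu_{m-1}$ for all large $\gamma$.
\end{itemize}
\end{prop}
\begin{proof}
For (a) see \cite{BN}. For (b) see \cite{ABP,AP2} or \cite[Theorems 1.1 and 1.2]{AGGPV}. For (c) see \cite{GG} and \cite[Theorem 1.2]{AGGPV}.
\end{proof}

Let $t:=\log r$, $T_m:=\log R_m$ and $v(t):=r^au(r)$. A prime on a function of $t$ denotes $d/dt$. Then
\begin{equation}\label{EF}
v''+(r^2-a^2)v+|v|^{p-1}v=0 .
\end{equation}
We define
\[
F:=\frac{|v|^{p+1}}{a+1},\qquad 2H:=(v')^2+(r^2-a^2)v^2+aF,\qquad D:=(v')^2-vv''=2H+F ,
\]
and note that $(p+1)F=(p-1)|v|^{p+1}$. Equation \eqref{EF} gives Pohozaev's identity
\begin{equation}\label{poh}
H'=r^2v^2,\qquad H=\int_0^ru^2\rho^{N-1}\,d\rho>0 .
\end{equation}
In particular $D>0$. We also put
\[
s:=\frac{H'}{2H},\qquad \kappa:=\frac{v'}{v}=a+\frac{ru_r}{u}.
\]
Since $\kappa'=-D/v^2$, the function $\kappa$ decreases from $a$ to $-\infty$ on $(-\infty,T_1)$. At the first node we write
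\[
R:=R_1,\qquad H_1:=H(T_1),\qquad M:=\tfrac12R\,|u_r(R)| .
\]
Then $H_1=\frac12R^Nu_r(R)^2=2M^2R^{N-2}$, and integrating \eqref{ODE} we get
\begin{equation}\label{M}
\int_0^Rf(u)r^{N-1}dr=2MR^{N-2},\qquad \int_0^R\big(u^2-Mf(u)\big)r^{N-1}dr=0 .
\end{equation}
It follows that
\begin{equation}\label{Mbound}
M<\max_{0\leq y\leq\gamma}\frac{y}{1+y^{p-1}} .
\end{equation}

The next bound goes back to Atkinson and Peletier \cite{AP1}.

\begin{lem}\label{AP}
In $(0,R)$ we have $u\leq\gamma\big(1+\frac{\gamma^{p-1}r^2}{N(N-2)}\big)^{-a}$ and $v^{p-1}\leq\frac{N(N-2)}4$.
\end{lem}
\begin{proof}
As $u$ decreases, \eqref{poh} gives $NH\geq r^2v^2$. Hence
\[
(a+1)D\geq r^2v^2+v^{p+1}=D+(a^2-\kappa^2)v^2,
\]
that is, $-a\kappa'\geq a^2-\kappa^2$. The logarithmic $t$-derivative of
$r^{-1}(u^{-1/a})_r=a^{-1}r^{-2}u^{-1/a}(a-\kappa)$ equals $\frac{a-\kappa}{a}-\frac{\kappa'}{a-\kappa}-2$, which is therefore nonnegative. The limit of this function at $r=0$ is at least $\gamma^{1/a}/(aN)$. Integrating,
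\[
u^{-1/a}\geq\gamma^{-1/a}+\frac{\gamma^{1/a}r^2}{N(N-2)}\geq\frac{2r}{\sqrt{N(N-2)}} .\qedhere
\]
\end{proof}

Now let $w:=\gamma\,\partial_\gamma v$, which solves $w''+(r^2-a^2+p|v|^{p-1})w=0$. Since $D>0$, there are unique functions $\xi,\eta$ on $\R$, with no common zero, such that
\[
w=\xi v'+\eta v,\qquad w'=\xi v''+\eta v' .
\]
Explicitly, $D\xi=v'w-vw'$ and $D\eta=v'w'-v''w$. Both products vanish at $-\infty$, and
\begin{equation}\label{wr}
(D\xi)'=(p-1)|v|^{p-1}vw,\qquad (D\eta)'=2r^2vw .
\end{equation}
Using $D'=2r^2v^2+(p-1)|v|^{p-1}vv'$ and the definition of $\xi,\eta$, we obtain
\begin{equation}\label{sys}
D\xi'=-2H'\xi+(p+1)F\eta,\qquad \xi'v'+\eta'v=0 .
\end{equation}
As $t\to-\infty$ we have $v\sim w\sim\gamma r^a$ and $D\sim(\gamma^2+\gamma^{p+1})r^N/(a+1)$. So by \eqref{wr}
\[
\xi\to\xi_0:=\frac{\gamma^{p-1}}{a(1+\gamma^{p-1})},\qquad \eta\to\eta_0:=\frac1{1+\gamma^{p-1}} .
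\]
Wherever $\xi>0$ we set $\sigma:=-\eta/\xi$.

\begin{lem}\label{mono}
If $\xi>0$ on $(-\infty,T_m]$, then $\frac{d\lambda_m}{d\gamma}<0$. Moreover the corresponding solution of \eqref{PBN} is nondegenerate and has Morse index $m$ in $H^1_{0,rad}(B_1)$.
\end{lem}
\begin{proof}
Differentiating $v(T_m(\gamma);\gamma)=0$ we get $\gamma\,dT_m/d\gamma=-\xi(T_m)<0$. In particular $w(T_m)\neq0$. The regular radial solutions of the linearized equation are the multiples of $\partial_\gamma u$, so this is the nondegeneracy. Since $(w/v)'=-D\xi/v^2<0$, the quotient $w/v$ decreases from $1$ to $-\infty$ in the first nodal interval, and from $+\infty$ to $-\infty$ in each of the others. Hence $w$ has exactly $m$ zeros in $(-\infty,T_m)$, and Sturm's oscillation theorem gives the index.
\end{proof}

\section{Analysis of the linearized equation in the first nodal region}
In this section we bound $\sigma(T_1)$ from above. The starting point is that $w/v$ is a convex function of $\kappa$.

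\begin{lem}\label{convex}
Let $N\geq3$. On $(-\infty,T_1]$ we have $\xi>0$ and
\begin{equation}\label{KL}
F\sigma\leq2H-H' .
\end{equation}
If $\gamma^{p-1}\leq a$, then $\sigma(T_1)\leq0$.
\end{lem}
\begin{proof}
Let $\bar t\leq T_1$ be maximal with $\xi>0$ on $(-\infty,\bar t)$. The function $Z:=D(au^{1-p}\xi-\eta)$ vanishes at $-\infty$, and $Z'=a(u^{1-p})'D\xi>0$ by \eqref{wr}. So $Z>0$ on $(-\infty,\bar t)$. The first equation in \eqref{sys} reads $D^2\xi'=-(p+1)FZ$, hence $\xi'<0$ there.

Fix $\tau<\bar t$. By \eqref{sys}, the function $t\mapsto\xi(t)\kappa(\tau)+\eta(t)$ has derivative $\xi'(t)(\kappa(\tau)-\kappa(t))$, so it is largest at $t=\tau$. This means that
\begin{equation}\label{tan}
w(\tau)\geq\xi(t)v'(\tau)+\eta(t)v(\tau)\qquad\hbox{for }\tau<\bar t,\ -\infty\leq t\leq\bar t .
\end{equation}
Inserting \eqref{tan} with $t=-\infty$ in the first equation of \eqref{wr} we find
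\[
(D\xi)(\bar t)\geq\xi_0F(\bar t)+(p-1)\eta_0\int_{-\infty}^{\bar t}v^{p+1}d\tau>0 .
\]
Therefore $\bar t=T_1$ and $\xi(T_1)>0$.

Next, multiply \eqref{tan} by $2e^{2\tau}v(\tau)$ and integrate over $\tau<t$. This gives $D\eta\geq\xi(H'-2H)+2\eta H$ at $t$, which is \eqref{KL}. The same computation with the coefficients $\xi_0,\eta_0$, over $\tau<T_1$, gives $\eta(T_1)\geq\eta_0-\xi_0$. This is nonnegative if $\gamma^{p-1}\leq a$.
\end{proof}

Inequality \eqref{KL} gives no information at $T_1$, where $F=0$. We use it instead at the point $t_*=\log r_*<T_1$ where $\kappa=-a$. The function $r^{N-2}u$ increases in $(0,r_*)$ and decreases in $(r_*,R)$. We set
\[
u_*:=u(r_*),\qquad b:=r_*^{N-2}u_*,\qquad H_*:=H(t_*),\qquad s_*:=s(t_*).
\]
At $t_*$ we have $2H=H'+aF$. Hence
\begin{equation}\label{star}
\sigma(t_*)\leq a,\qquad F(t_*)=\frac{2H_*(1-s_*)}a,\qquad \frac1{s_*}=1+\frac{a}{a+1}u_*^{p-1} .
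\end{equation}
Observe that $a-1+s_*>0$. This is clear for $N\geq4$. For $N=3$ it says that $s_*>\frac12$, which holds because $H_*=\int_0^{r_*}(ru)^2dr<r_*b^2=H'(t_*)$.

\begin{prop}\label{inner}
For $N\geq3$ and $\gamma>0$ we have
\[
\frac{1+\sigma(T_1)^+}{H_1}\leq\Gamma_*:=\frac{a^2+2a-1+s_*^2}{(a-1+s_*)H_*} .
\]
\end{prop}
\begin{proof}
On $[t_*,T_1)$ we have $\kappa<0$. Consider the functions
\[
X:=2H\xi-\frac{F\eta}{\kappa},\qquad G:=-\frac{D\eta}{H},\qquad \Psi:=\frac{1+s}{H},
\]
which are continuous up to $T_1$. From \eqref{wr}, \eqref{sys} and the relations $F'=(p+1)\kappa F$, $H''=2(1+\kappa)H'$ we get
\[
X'=-\frac{FD\eta}{(v')^2},\qquad G'=-\frac{\kappa H'}{H^2}X,\qquad \Psi'=\frac{\kappa H'}{H^2}-\frac{(H')^2}{H^3} .
\]
In particular $\Psi$ decreases, and $\Psi(T_1)=1/H_1$. A direct computation shows that
\[
\Gamma_*=\Theta+\Psi(t_*),\qquad \Theta:=\frac{aD}{H(2H-F)}\Big|_{t_*}=\frac{a(a+1-s_*)}{(a-1+s_*)H_*}>0 .
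\]
So the assertion holds if $\sigma(T_1)\leq0$.

Otherwise, let $t_0\in[t_*,T_1)$ be minimal with $\eta<0$ on $(t_0,T_1]$. We claim that $X(t_0)>0$ and $(G/X)(t_0)\leq\Theta$. This is clear if $\eta(t_0)=0$. If not, then $t_0=t_*$, and by \eqref{star} we have $X\geq\xi(2H-F)>0$ and $G\leq aD\xi/H$ at that point, which proves the claim.

On $(t_0,T_1)$ we have $G>0$ and $X'>0$, hence $X>0$ and $(G/X+\Psi)'\leq0$. At $T_1$ the function $G/X+\Psi$ equals $(1+\sigma(T_1))/H_1$, and at $t_0$ it is at most $\Theta+\Psi(t_*)$.
\end{proof}

\section{Analysis of the linearized equation beyond the first node}
We now show that $\xi$ stays positive provided the quantity
\[
I:=\int_{T_1}^{+\infty}|v|^{p+1}dt=\int_R^{+\infty}|u|^{p+1}r^{N-1}dr
\]
is not too large.

\begin{prop}\label{crit}
Let $N\geq3$ and $\gamma>0$. If
\begin{equation}\label{criterion}
\frac{1+\sigma(T_1)^+}{H_1}\,I<a,
\end{equation}
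then $\xi>0$ on $\R$.
\end{prop}
\begin{proof}
Suppose that $\xi$ has a first zero $\bar t$. By Lemma \ref{convex}, $\bar t>T_1$. If $\eta(\bar t)>0$, then \eqref{sys} would give $\xi'\geq-C\xi$ in a left neighborhood of $\bar t$, and $\xi$ could not reach zero. Hence $\eta(\bar t)<0$ and $\sigma\to+\infty$ as $t\to\bar t^-$.

On $[T_1,\bar t)$ we define
\[
\beta:=\frac{\sigma D+H'}{2H},\qquad \Gamma:=\frac{1+\beta}{H},\qquad z:=\frac{2H}{D}\in(0,1].
\]
Then $\sigma=z(\beta-s)$, $\beta(T_1)=\sigma(T_1)$, and $\Gamma\to+\infty$ as $t\to\bar t^-$. Writing $\sigma D=-D\eta/\xi$ and using \eqref{wr}, \eqref{sys} we find
\[
(\sigma D)'=-2r^2vv'+4\sigma H'+(p+1)F\sigma^2 .
\]
Since $H''=2H'+2r^2vv'$, it follows that $(2H\beta)'=2H'(1+2\sigma)+(p+1)F\sigma^2$, and then
\begin{equation}\label{ric}
H\Gamma'=4s(\sigma-\beta)+(p+1)z(1-z)(\beta-s)^2 .
\end{equation}

We have $(p+1)(1-z)\leq4$. For $N\geq4$ this holds because $p+1\leq4$. For $N=3$, Proposition \ref{known}(a) gives $r>\pi/2>a$, so $2H\geq F/2$ and $1-z\leq2/3$.

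Where $\beta\geq0$ we have $\sigma-\beta\leq-zs$ and $(\beta-s)^2\leq\beta^2+s^2$. So \eqref{ric} yields
\[
H\Gamma'\leq(p+1)z(1-z)\beta^2\leq\frac{(p+1)F}{2H}\beta^2 .
\]
As $(p+1)F/2=|v|^{p+1}/a$, we conclude that
\begin{equation}\label{ineq}
\Big(\frac1\Gamma\Big)'\geq-\frac{|v|^{p+1}}a\qquad\hbox{wherever }\beta\geq0 .
\end{equation}
Let $t_0\geq T_1$ be minimal with $\beta>0$ on $(t_0,\bar t)$. Either $t_0=T_1$ or $\beta(t_0)=0$. Since $H$ increases, in both cases $0<\Gamma(t_0)\leq(1+\sigma(T_1)^+)/H_1$. Integrating \eqref{ineq} over $(t_0,\bar t)$ we get $1/\Gamma(t_0)\leq I/a$, against \eqref{criterion}.
\end{proof}

\section{Uniqueness in dimension $N=3,4$}
By Propositions \ref{inner} and \ref{crit} it suffices to show that $\Gamma_*I<a$ for every $\gamma>0$. This inequality no longer involves the linearized equation.

\begin{lem}\label{dim3}
If $N=3$, then $\Gamma_*I\leq\frac9{20}<a$.
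\end{lem}
\begin{proof}
The function $V:=ru$ solves $V_{rr}+V+r^{-4}V^5=0$, so $\mathcal E:=V_r^2+V^2+\frac13r^{-4}V^6$ is nonincreasing. Put $E:=\mathcal E(R)=4M^2$. The maximum of $y/(1+y^4)$ is $3^{3/4}/4$, so $E\leq3\sqrt3/4$ by \eqref{Mbound}.

For $r\geq R$ we have $|V|\leq\sqrt E\min\{1,r-R\}$. Since $R>\pi/2>3/2$,
\[
I=\int_R^\infty\frac{V^6}{r^4}\,dr\leq E^3\Big(\frac1{7R^4}+\frac1{3(R+1)^3}\Big)\leq E^3\Big(\frac{16}{567}+\frac8{375}\Big)<\frac{E^3}{20} .
\]
By \eqref{star}, $E\leq\mathcal E(r_*)=b^2/s_*$. In $(0,R)$ we have $V\leq b$, and $V^2\leq\frac{\sqrt3}2r$ by Lemma \ref{AP}. In particular $r_*\geq2b^2/\sqrt3$, and
\[
(2s_*-1)H_*=\int_0^{r_*}(b^2-V^2)\,dr\geq\int_0^{2b^2/\sqrt3}\Big(b^2-\frac{\sqrt3}2r\Big)dr=\frac{b^4}{\sqrt3}\geq\frac{s_*^2E^2}{\sqrt3} .
\]
Recalling that $s_*>\frac12$ we obtain
\[
\Gamma_*=\frac{\frac12+2s_*^2}{(2s_*-1)H_*}\leq\frac{4\sqrt3}{E^2} .
\]
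Hence $\Gamma_*I\leq\sqrt3\,E/5\leq9/20$.
\end{proof}

\begin{lem}\label{dim4}
If $N=4$, then $\Gamma_*I<1=a$.
\end{lem}
\begin{proof}
Here $2s_*H_*=H'(t_*)=b^2$ and $s_*<1$, so
\[
\Gamma_*=\frac{2(2+s_*^2)}{b^2}\leq\frac6{b^2} .
\]
Set $c:=u_*^2/2$. By \eqref{star}, $H_*=\frac12b^2(1+c)$. The proof has three steps.

\textbf{Step 1:} $I\leq3M^4$.

Let $x:=r^2/4$ and $y:=xu$. Then
\[
y_{xx}+\frac yx+\frac{y^3}{x^3}=0,\qquad I=8\int_{R^2/4}^\infty\frac{y^4}{x^3}\,dx .
\]
The energy $\mathcal E:=y_x^2+\frac{y^2}{x}+\frac{y^4}{2x^3}$ equals $M^2$ at $x=R^2/4$, and $\mathcal E_x\leq-y^2/x^2$. In the next two formulas the integrals run from $R^2/4$ to any later zero of $y$. Integrating $(\mathcal E^2)_x$ we have
\[
M^4\geq2\int\frac{y^2y_x^2}{x^2}+2\int\frac{y^4}{x^3} .
\]
Multiplying the equation by $y^3/x^2$ and integrating by parts we have
\[
3\int\frac{y^2y_x^2}{x^2}=\int\Big(\frac{y^4}{x^3}+\frac{y^6}{x^5}+\frac{3y^4}{2x^4}\Big)\geq\int\frac{y^4}{x^3} .
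\]
Thus $M^4\geq\frac83\int y^4/x^3$. Letting the zero tend to infinity proves Step 1.

\textbf{Step 2:} $c\sqrt b<\frac45$.

In $(0,R)$ we have $u\leq b/r^2$, and $u\leq\sqrt2/r$ by Lemma \ref{AP}. The two bounds agree at $r=b/\sqrt2\leq r_*$. Therefore
\[
\frac{b^2}2(1+c)=\int_0^{r_*}u^2r^3dr\leq\frac{b^2}2+b^2\log\frac{\sqrt2\,r_*}b .
\]
Since $r_*^2=b/u_*$, this reads $b\leq2e^{-c}/u_*=\sqrt{2/c}\,e^{-c}$. Hence
\[
c^2b\leq\sqrt2\,c^{3/2}e^{-c}\leq\tfrac{3\sqrt3}2e^{-3/2}<0.6<\big(\tfrac45\big)^2 .
\]

\textbf{Step 3:} $4M^2/b\leq cM+\frac12$.

By \eqref{Mbound} we have $M<\frac12$, so we can define $\tau>0$ by $\cosh\tau=\frac1{2M}$. Since $\int_0^{r_*}f(u)r^3dr=-r_*^3u_r(r_*)=2b$, the second identity in \eqref{M} becomes
\[
2bM=H_*+\int_{r_*}^R\Big(1-\frac Mu-Mu\Big)(r^2u)^2\frac{dr}r .
\]
In $(r_*,R)$ we have $r^2u\leq b$ and $-ru_r\geq2u$. Taking $\log u$ as the variable, the last integral is at most
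\[
\frac{b^2}2\int_{-\tau}^{\tau}(1-2M\cosh\vartheta)\,d\vartheta=b^2(\tau-\tanh\tau)\leq\frac{b^2}2(\cosh\tau-1).
\]
The last inequality follows by integrating $\tanh^2\leq\frac12\sinh$. So $2bM\leq\frac{b^2}2\big(c+\frac1{2M}\big)$, which proves Step 3.

By Steps 2 and 3 the number $\theta:=M/\sqrt b$ satisfies $4\theta^2\leq\frac45\theta+\frac12$, whence $\theta<0.47$. By Step 1, $\Gamma_*I\leq18\,\theta^4<0.88$.
\end{proof}

\begin{teo}\label{teo34}
Let $m\geq1$. Let $\bar\lambda_m=(m-\frac12)^2\pi^2$ if $N=3$, and $\bar\lambda_m=\mu_{m-1}$ if $N=4$. Then:
\begin{itemize}
\item[(i)] $\lambda_m$ is a decreasing $C^1$ diffeomorphism of $(0,+\infty)$ onto $(\bar\lambda_m,\mu_m)$;
\item[(ii)] problem \eqref{PBN} has a radial solution with exactly $m$ nodal regions if and only if $\bar\lambda_m<\lambda<\mu_m$, and this solution is unique up to sign;
\item[(iii)] this solution is nondegenerate and has Morse index $m$ in $H^1_{0,rad}(B_1)$.
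\end{itemize}
\end{teo}
\begin{proof}
Lemmas \ref{dim3} and \ref{dim4} and Proposition \ref{inner} give \eqref{criterion} for every $\gamma>0$. By Proposition \ref{crit} and Lemma \ref{mono} we obtain (iii) and $d\lambda_m/d\gamma<0$. The range of $\lambda_m$ is given by \eqref{sturm} and Proposition \ref{known}(a),(b). This proves (i), and (ii) follows.
\end{proof}

\begin{rem}
For $m\geq2$, Theorem \ref{teo34} shows that $\|u_\lambda\|_\infty\to+\infty$ whenever $\lambda\to\bar\lambda_m$. So for $N=3,4$ the asymptotic results of \cite{IP,AGGPV} apply to every radial solution with $m$ nodal regions and $\lambda$ near $\bar\lambda_m$, and blow-up need not be assumed.
\end{rem}

\section{Asymptotic analysis in dimension $N=6$}
Now $a=p=2$, $f(u)=u+|u|u$ and $\mu_1>25$. It is known from \cite{ABP,IP,AGGPV} that, away from the origin, $u(\cdot\,;\gamma)$ tends to $-u(\cdot\,;\frac12)$ as $\gamma\to+\infty$. We first prove that this limit is nondegenerate, and then compute the next term.

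\begin{prop}\label{small}
If $N=6$ and $\gamma\leq1$, then $\xi>0$ on $\R$.
\end{prop}
\begin{proof}
By Lemma \ref{convex}, $\sigma(T_1)\leq0$. So by Proposition \ref{crit} it is enough to show that $I<2H_1$. By \eqref{sturm} and \eqref{Mbound} we have $R>3$ and $M<\frac12$.

The function $V:=r^{5/2}u$ solves $V_{rr}+qV+r^{-5/2}|V|V=0$, where $q:=1-\frac{15}{4r^2}$ is increasing and larger than $\frac12$ for $r\geq R$. Hence $V^2+q^{-1}\big(V_r^2+\frac23r^{-5/2}|V|^3\big)$ is nonincreasing there, and
\[
V^2\leq2V_r(R)^2=8M^2R^3=\frac{4H_1}R .
\]
Therefore
\[
I=\int_R^\infty|V|^3r^{-5/2}dr\leq\frac23R^{-3/2}\cdot\frac{4H_1}R\cdot\sqrt8\,MR^{3/2}\leq\frac{8\sqrt2}9H_1<2H_1 .\qedhere
\]
\end{proof}

\begin{lem}\label{node}
If $N=6$ and $\gamma\to+\infty$, then $\gamma R^4\to1152$ and $M=1-\frac{R^2}{12}+o(R^2)$.
\end{lem}
\begin{proof}
By Lemmas \ref{mono} and \ref{convex} the function $\lambda_1$ is decreasing, so $R\to0$ by Proposition \ref{known}(a). From \eqref{M} we get
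\[
1-M=\frac{R^2}{2M}\int_0^1u(Rx)\,x^5dx .
\]
We also get $|r^5u_r|\leq2MR^4$ in $(0,R)$, whence $0\leq u(Rx)\leq\frac M2(x^{-4}-1)$. Thus $0\leq1-M\leq R^2/12$.

The function $x\mapsto u(Rx)$ has Cauchy data $(0,-2M)$ at $x=1$, and its Laplacian is $O(R^2)$ on compact subsets of $(0,1]$. So it converges to $\frac12(x^{-4}-1)$, and dominated convergence gives the expansion of $M$.

Finally, $\gamma^{-1}u(\gamma^{-1/2}\rho)\to(1+\rho^2/24)^{-2}$ locally uniformly, by continuous dependence. By \eqref{poh}, Lemma \ref{AP} and dominated convergence,
\[
2\gamma M^2R^4=\gamma H_1\to\int_0^\infty\Big(1+\frac{\rho^2}{24}\Big)^{-4}\rho^5d\rho=2304 .\qedhere
\]
\end{proof}

\begin{prop}\label{shift}
If $N=6$ and $m\geq2$, then, with $R=R_1(\gamma)$,
\[
R_m(\gamma)=R_{m-1}\Big(\frac12+\frac{R^2}6\Big)+o(R^2)\qquad\hbox{as }\gamma\to+\infty .
\]
\end{prop}
\begin{proof}
Let $u_0:=u(\cdot\,;\frac12)$, $\varphi:=\partial_\gamma u(\cdot\,;\frac12)$ and $d:=u+u_0$. We may assume $R<1$.

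\textbf{Step 1:} on $[R,1]$ we have $u\leq0<u_0$ and
\begin{equation}\label{dest}
d=\tfrac12(R/r)^4+O(R^2).
\end{equation}

The function $Y:=u+ru_r/4$ satisfies $Y_r=-rf(u)/4$, so it increases in $(R,R_2)$. Moreover $Y(R)=-M/2>-\frac12$. Evaluating $Y$ at the minimum point of $u$ we see that $|u|\leq\frac12$ in $(R,R_2)$. Hence the first Dirichlet eigenvalue of this annulus is at most $\frac32$, and $R_2^2\geq2\mu_1/3>1$. Also $R_1(\frac12)>1$ by \eqref{sturm}. This gives the signs. It follows that, on $[R,1]$,
\begin{equation}\label{deq}
\Delta d+(1+2u_0)d=d^2,\qquad |\Delta d|\leq2|d| .
\end{equation}
Since $u_0=\frac12-\frac{r^2}{16}+O(r^4)$, Lemma \ref{node} gives
\begin{equation}\label{data}
d(R)=\frac12-\frac{R^2}{16}+o(R^2),\qquad Rd_r(R)=-2+\frac{R^2}{24}+o(R^2).
\end{equation}
The radial harmonic function with these Cauchy data is $h=\frac12(R/r)^4+O(R^2)$, and
\[
|d-h|(r)=\Big|\frac14\int_R^r\Big(1-\frac{\rho^4}{r^4}\Big)\rho\,\Delta d\,d\rho\Big|\leq\frac12\int_R^r\rho\,|d|\,d\rho .
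\]
Since $\int_R^1\rho|h|\,d\rho=O(R^2)$, Gronwall's lemma gives \eqref{dest}.

\textbf{Step 2:} $(d,d_r)(1)=-\frac{R^2}6(\varphi,\varphi_r)(1)+o(R^2)$.

The function $\varphi$ solves $\Delta\varphi+(1+2u_0)\varphi=0$ in $B_1$. It is positive on $[0,1]$ because $1+2u_0\leq2<\mu_1$, and $\varphi=1-\frac{r^2}6+O(r^4)$. A second solution is $\psi:=4\varphi\int_r^1\rho^{-5}\varphi^{-2}d\rho$. It satisfies $r^5(\psi\varphi_r-\varphi\psi_r)=4$ and, as $r\to0$,
\[
r^4\psi=1+\frac{r^2}2+o(r^2),\qquad r^5\psi_r=-4-r^2+o(r^2).
\]
Write $(d,d_r)=A_1(\varphi,\varphi_r)+A_2(\psi,\psi_r)$, where
\[
4A_1=r^5(\psi d_r-d\psi_r),\qquad 4A_2=r^5(d\varphi_r-\varphi d_r).
\]
By \eqref{data}, $A_2(R)=O(R^4)$ and
\[
4A_1(R)=\Big(1+\frac{R^2}2\Big)\Big(-2+\frac{R^2}{24}\Big)+\Big(\frac12-\frac{R^2}{16}\Big)(4+R^2)+o(R^2)=-\frac{17}{24}R^2+o(R^2).
\]
By \eqref{deq} and \eqref{dest},
\[
4\big[A_1\big]_R^1=\int_R^1r^5\psi d^2\,dr=\frac{R^2}{24}+O(R^4),\qquad 4\big[A_2\big]_R^1=-\int_R^1r^5\varphi d^2\,dr=O(R^4).
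\]
So $A_1(1)=-R^2/6+o(R^2)$ and $A_2(1)=O(R^4)$, which proves Step 2.

By Step 2, the Cauchy data at $r=1$ of $-u(\cdot\,;\gamma)$ and of $u(\cdot\,;\frac12+\frac{R^2}6)$ differ by $o(R^2)$. Both functions solve the equation in \eqref{ODE}, and their zeros in $(1,+\infty)$ are $C^1$ functions of these data. The first has exactly one zero in $(0,1]$ and the second has none. The assertion follows.
\end{proof}

\begin{teo}\label{teo6}
Let $N=6$ and $m\geq2$. Set $\bar\lambda_m:=\lambda_{m-1}(\frac12)$ and $K_m:=-\frac{d\lambda_{m-1}}{d\gamma}(\frac12)$. Then:
\begin{itemize}
\item[(i)] $K_m>0$, and the radial solution of \eqref{PBN} with $\lambda=\bar\lambda_m$, $m-1$ nodal regions and value $\bar\lambda_m/2$ at the origin is nondegenerate in $H^1_{0,rad}(B_1)$;
\item[(ii)] as $\gamma\to+\infty$,
\[
\lambda_m(\gamma)=\bar\lambda_m-4\sqrt2\,K_m\,\gamma^{-1/2}(1+o(1));
\]
\item[(iii)] if $u_\lambda$ are radial solutions with $m$ nodal regions and first node $r_\lambda$, and $\|u_\lambda\|_\infty\to+\infty$, then $\lambda\to\bar\lambda_m$ from below and
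\[
\|u_\lambda\|_\infty=\frac{32K_m^2\bar\lambda_m}{(\bar\lambda_m-\lambda)^2}(1+o(1)),\qquad r_\lambda^2=\frac{6(\bar\lambda_m-\lambda)}{K_m\bar\lambda_m}(1+o(1)).
\]
\end{itemize}
\end{teo}
\begin{proof}
Statement (i) follows from Proposition \ref{small} and Lemma \ref{mono}. Proposition \ref{shift} gives $\lambda_m(\gamma)=\bar\lambda_m-K_mR^2/6+o(R^2)$, and $R^2\sim24\sqrt2\,\gamma^{-1/2}$ by Lemma \ref{node}. This is (ii). For (iii) we use $\|u_\lambda\|_\infty=\lambda\gamma$, $\lambda<\mu_m$ and $r_\lambda^2=R^2/\lambda$.
\end{proof}

\begin{rem}\label{remsign}
In \cite{AGGPV} the rate is expressed through $v_0$, the derivative with respect to $\lambda$ of the solution with $m-1$ nodal regions which is negative at the origin. The value of that solution at the origin is $-\lambda\gamma$, so $1+2v_0(0)=2\bar\lambda_m/K_m$, which is positive for every $m$. In this notation (iii) reads
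\[
\|u_\lambda\|_\infty\sim\frac{128\,\bar\lambda_m^3}{(1+2v_0(0))^2(\bar\lambda_m-\lambda)^2},\qquad\lambda<\bar\lambda_m .
\]
Theorem 1.3 in the arXiv version of \cite{AGGPV} has the same exponent, but has $121/8$ in place of $128$, and $\lambda>\bar\lambda_m$ when $1+2v_0(0)>0$. Theorem \ref{teo6}, whose proof does not use that result, corrects the constant and the sign.
\end{rem}

We conclude by showing that the restriction $N=3,4$ in Theorem \ref{teo34} is necessary among the low dimensions.

\begin{cor}
Let $3\leq N\leq6$, $m\geq2$ and $\lambda_m^\star:=\inf_{\gamma>0}\lambda_m(\gamma)$.
\begin{itemize}
\item[(a)] If $N=3,4$, then $\lambda_m^\star=\bar\lambda_m$ and the infimum is not attained.
\item[(b)] If $N=5,6$, then $0<\lambda_m^\star<\bar\lambda_m$, and radial solutions with $m$ nodal regions exist if and only if $\lambda\in[\lambda_m^\star,\mu_m)$. For $\lambda\in(\lambda_m^\star,\bar\lambda_m)$ there are at least two of them which are positive at the origin.
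\end{itemize}
\end{cor}
\begin{proof}
Part (a) is contained in Theorem \ref{teo34}. For (b), the positive continuous function $\lambda_m$ is smaller than $\mu_m$ and tends to $\mu_m>\bar\lambda_m$ as $\gamma\to0$, by \eqref{sturm}. As $\gamma\to+\infty$ it tends to $\bar\lambda_m$ from below, by Proposition \ref{known}(b),(c) and Theorem \ref{teo6}. So it attains its infimum, which is smaller than $\bar\lambda_m$. The intermediate value theorem, applied on each side of a minimum point, completes the proof.
\end{proof}

\end{document}
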